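\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Complexity of Restarted Nonlinear Conjugate Gradient\\ for Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlinear conjugate gradient (NCG) methods have been in routine use for sixty years. Yet their best known worst-case complexity on nonconvex problems is the $O(\epsilon^{-2})$ of gradient descent, and it has been open whether they can provably do better. We show that they can. If the gradient and Hessian are Lipschitz continuous, the original Fletcher--Reeves method, with accurate line searches and periodic restarts, produces an $\epsilon$-stationary weighted average of its iterates within $O(\epsilon^{-7/4})$ steps. The bound has no logarithmic factor and does not depend on the dimension. Replacing the line search by one clipped secant step gives the same bound with two gradients per step, which is optimal among deterministic first-order methods. The proof transfers the epoch budget recently introduced for Chebyshev stepsizes to NCG, where it shows that the stepsizes cannot collapse before a fixed decrease has been secured. We also obtain an $O(\epsilon^{-3/4})$ complexity for convex problems, a global accelerated linear rate for strongly convex problems, and an $O(\epsilon^{-11/6})$ nonconvex complexity for the Polak--Ribi\`ere family. Two examples show that neither restarting nor averaging can be omitted.
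\end{abstract}

\section{Introduction}

The cost of finding an $\epsilon$-stationary point of a nonconvex function, that is, a point with $\norm{\nabla f(x)}\le\epsilon$, is by now well understood. When only the gradient is Lipschitz continuous, the $O(\epsilon^{-2})$ complexity of gradient descent (GD) is optimal \citep{cdhs20}. When the Hessian is Lipschitz continuous too, \citet{cdhs17} obtained $\widetilde O(\epsilon^{-7/4})$, and the restarted momentum methods of \citet{ll23} and \citet{mt24} removed the logarithm. The matching $\Omega(\epsilon^{-7/4})$ lower bound for deterministic first-order methods is due to \citet{zhou26}.

This theory does not cover nonlinear conjugate gradient (NCG) methods \citep{fr64,pr69,polyak69}, although NCG outperformed the accelerated method in the experiments of \citet{cdhs17}. The classical results on NCG give global convergence without an accelerated rate \citep{zou70,ab85,gn92}, or a local rate when the restart period is at least the dimension \citep{cohen72}. The worst-case evidence is mostly negative. \citet{powell77} showed that the Fletcher--Reeves (FR) method can \emph{jam}: it can take a long run of tiny steps almost orthogonal to the gradient. Without a Hessian assumption, standard NCG variants can be as slow as GD even on strongly convex functions \citep{ny83,dfst24}. For nonconvex functions, modified NCG methods have been shown to match the $O(\epsilon^{-2})$ bound of GD \citep{cr22,nka24}, and we know of no better bound. This leaves the following question, which was raised explicitly by \citet{cr22}.

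\begin{quote}
\emph{Does a nonlinear conjugate gradient method have a better worst-case guarantee than gradient descent on nonconvex problems? In particular, can it reach the optimal complexity?}
\end{quote}

Our starting point is a recent result on another classical method for quadratics. \citet{lzz26} proved that GD with clipped Chebyshev stepsizes has $\widetilde O(\epsilon^{-7/4})$ complexity, and \citet{hj26} used a similar clipping rule to obtain $O(\epsilon^{-7/4})$. The idea is to give each epoch a budget of predicted decrease, and to clip the step that would exceed it. As long as the gradient is not small, the budget bounds the path length, and therefore the change of the Hessian. A stability property of the quadratic case then survives until the budget is spent, and negative curvature never has to be detected. We show that the same principle applies to NCG.

\paragraph{Our contributions.} We answer both parts of the question in the affirmative, for functions with Lipschitz continuous gradient and Hessian.
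\begin{itemize}
\item \textbf{Acceleration of the classical method.} Periodically restarted FR with an exact or sufficiently accurate line search produces an $\epsilon$-stationary average in $O(\epsilon^{-7/4})$ steps. A slowly growing period attains this order without any knowledge of the problem or of $\epsilon$ (Theorem~\ref{thm:main}).
\item \textbf{Optimal oracle complexity.} With a clipped secant step in place of the line search, FR needs $O(\epsilon^{-7/4})$ gradient evaluations, and every step decreases the objective (Theorem~\ref{thm:secant}).
\item \textbf{Convex acceleration.} The classical method has $O(\epsilon^{-3/4})$ complexity in function value on convex problems. On strongly convex problems it has a global linear rate governed by the square root of the condition number (Theorem~\ref{thm:convex}).
\item \textbf{The other classical formulas.} With exact line search, the restarted Polak--Ribi\`ere, Hestenes--Stiefel and memoryless BFGS methods have $O(\epsilon^{-11/6})$ complexity (Theorem~\ref{thm:pr}).
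\end{itemize}
The nonconvex guarantees concern a running average, which never influences the iterates. Appendix~\ref{app} shows that the complexity is no better than that of GD if either the average or the restart is dropped. We do not treat line searches with a fixed Wolfe tolerance, and we do not know whether the exponent $11/6$ is sharp.

\paragraph{Comparison with existing conjugate gradient results.} Earlier accelerated guarantees involving conjugate gradients concern different algorithms. Newton-CG \citep{row20} runs \emph{linear} CG on a frozen, regularized Hessian and tests for negative curvature. The convex method of \citet{kv24} falls back on accelerated gradient steps when NCG is slow. We analyze the FR recursion itself.

Besides the budget, we borrow three ingredients. The identities in Section~\ref{sec:prelim} come from \citet{zou70} and \citet{ab85}. Our average is the residual smoothing of linear CG \citep{hs52,zw94}, and we bound the gradient at an average as \citet{ll23} and \citet{mt24} do. Finally, the finite-precision theory of CG shows that useful estimates can rest on orthogonality between consecutive steps alone \citep{st02}.

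The new ingredient is Lemma~\ref{lem:key}. For Chebyshev schedules the danger is that a step is too long, whereas for FR it is that the steps become too short. We identify a scalar that controls jamming, and show that the symmetry of the Hessian keeps it almost constant until the budget is spent.

\section{Preliminaries on the Fletcher--Reeves Recursion}\label{sec:prelim}

An \emph{epoch} is the run of steps between two restarts. We index its iterates from $0$ and write $g_k=\nabla f(x_k)$ and $G_k=\norm{g_k}$. We assume throughout that $g_k\ne0$, since otherwise the method stops at an exact stationary point. The FR recursion is
\begin{equation}\label{eq:fr}
p_0=-g_0,\qquad p_k=-g_k+\frac{G_k^2}{G_{k-1}^2}\,p_{k-1},\qquad x_{k+1}=x_k+\alpha_kp_k,\quad \alpha_k>0 .
\end{equation}
Let $\varphi_k(\ell)=f(x_k+\ell p_k/\norm{p_k})$. We describe step $k$ by its \emph{slope} $\gamma_k$, its \emph{length} $\ell_k$, and the \emph{residual} $\tau_k$ of its line search:
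\[
\gamma_k:=-\varphi_k'(0)\le G_k,\qquad \ell_k:=\norm{x_{k+1}-x_k},\qquad \tau_k:=|\varphi_k'(\ell_k)|/\gamma_k .
\]
By \emph{exact line search} we mean that $\ell_k$ is the first positive zero of $\varphi_k'$. Whenever we use it, we assume that this zero exists, as it does when the level sets are bounded.

Define the weighted averages
\begin{equation}\label{eq:avg}
W_k:=\sum_{j=0}^k\frac1{G_j^2},\qquad
\bar x_k:=\frac1{W_k}\sum_{j=0}^k\frac{x_j}{G_j^2},\qquad
\bar g_k:=\frac1{W_k}\sum_{j=0}^k\frac{g_j}{G_j^2}.
\end{equation}
Maintaining $\bar x_k$ takes one additional vector. It is convenient to rescale the directions and the stepsizes by
\[
q_k:=p_k/G_k^2,\qquad \theta_k:=\alpha_kG_k^2,\qquad\text{so that}\qquad x_{k+1}=x_k+\theta_kq_k .
\]
Set $q_{-1}:=0$ and $\sigma_k:=\ip{g_k}{q_{k-1}}$. Then \eqref{eq:fr} gives
\begin{equation}\label{eq:q}
q_k=q_{k-1}-\frac{g_k}{G_k^2},\qquad
\ip{g_k}{q_k}=\sigma_k-1,\qquad
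\norm{q_k}^2=\norm{q_{k-1}}^2+\frac{1-2\sigma_k}{G_k^2}.
\end{equation}
In particular $q_k=-W_k\bar g_k$, so FR moves along the negative averaged gradient. With exact line search all $\sigma_k$ vanish, and $\norm{\bar g_k}=\gamma_k=W_k^{-1/2}$. The next lemma is the inexact version of this identity.

\begin{lemma}\label{lem:fr}
Suppose that $\gamma_0,\dots,\gamma_{k-1}>0$ and $\sum_{j<k}\tau_j\le1/50$. Then $\sum_{j\le k}|\sigma_j|\le1/25$, the norms $\norm{q_0},\dots,\norm{q_k}$ are increasing, and for every $j\le k$,
\[
0.96\le\gamma_j\norm{q_j}\le1.04,\qquad 0.92\,W_j\le\norm{q_j}^2\le1.08\,W_j,\qquad \norm{\bar g_j}\le\tfrac98\gamma_j .
\]
In particular, $p_k$ is a descent direction.
\end{lemma}
\begin{proof}
By \eqref{eq:q}, $\gamma_j\norm{q_j}=1-\sigma_j$, and hence $|\sigma_{j+1}|=\tau_j(1-\sigma_j)$ for $j<k$. Since $\sigma_0=0$, induction gives $|\sigma_{j+1}|\le2\tau_j$. This proves the bounds on $\sum_j|\sigma_j|$ and on $\gamma_j\norm{q_j}$. The last identity in \eqref{eq:q} gives the monotonicity of $\norm{q_j}$ and, after summation, the bounds on $\norm{q_j}^2$. Finally,
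\[
\norm{\bar g_j}=\frac{\norm{q_j}}{W_j}\le\frac{1.08}{\norm{q_j}}\le\frac{1.08}{0.96}\gamma_j=\frac98\gamma_j . \qedhere
\]
\end{proof}

\section{Restarted Fletcher--Reeves for Nonconvex Problems}\label{sec:nonconvex}

We first state the assumption and two versions of the method. We then derive their complexity from a lower bound on the stepsizes, whose proof closes the section.

\subsection{Problem Setting and the Algorithms}

\begin{assumption}\label{as:f}
The function $f:\mathbb R^d\to\mathbb R$ is twice continuously differentiable, and $f^*:=\inf f>-\infty$. For some $L,M>0$ and all $x,y$,
\[
\nabla^2f(x)\preceq LI,\qquad \norm{\nabla^2f(x)-\nabla^2f(y)}\le M\norm{x-y}.
\]
\end{assumption}
The first condition holds whenever $\nabla f$ is $L$-Lipschitz. The second gives the Taylor bound
\begin{equation}\label{eq:taylor}
\norm{\nabla f(y)-\nabla f(x)-\nabla^2f(x)(y-x)}\le\tfrac M2\norm{y-x}^2 .
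\end{equation}
We write $\Delta_f$ for the value of $f-f^*$ at the initial point.

\paragraph{Algorithm 1 (restarted FR).} The input is an initial point and periods $m_1,m_2,\dots$. Epoch $t$ starts at the last point of the previous epoch and performs $m=m_t$ steps of \eqref{eq:fr}. Each length $\ell_k>0$ satisfies $\tau_k\le1/(50m)$ and at least one of the conditions
\begin{equation}\label{eq:ls}
\text{(a)}\ \ \varphi_k'\le0\ \text{ on }[0,\ell_k],\qquad\qquad
\text{(b)}\ \ \varphi_k(\ell_k)\le\varphi_k(0)-\tfrac14\gamma_k\ell_k .
\end{equation}

\medskip
This is the method of \citet{fr64}, except that the period is not tied to the dimension. Case (a) includes exact line search, and case (b) is a strong Wolfe line search. An acceptable length always exists: since $f$ is bounded below, $\varphi_k'$ reaches $-\gamma_k/(50m)$, and the first such point satisfies (a). By Lemma~\ref{lem:fr} all directions are descent directions, and by \eqref{eq:ls} the objective never increases.

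The second algorithm needs no line search. Following \citet{lzz26}, it records the predicted decrease
\[
E_k:=\sum_{j<k}\gamma_j\ell_j=\sum_{j<k}\ip{g_j}{x_j-x_{j+1}}
\]
and never lets it exceed a budget $B$.

\paragraph{Algorithm 2 (FR with clipped secant steps).} The input is an initial point, $M$ and $\epsilon$. Set $B=\sqrt{\epsilon^3/(200M)}$. In each epoch, do the following for $k=0,1,\dots$
\begin{enumerate}
\item Form $p_k$ by \eqref{eq:fr}. If $\gamma_k<\epsilon/2$, return $\bar x_k$.
\item Set $h_k=(B-E_k)/\gamma_k$ and evaluate $\varphi_k'(h_k)$.
\item If $\varphi_k'(h_k)>0$, take the secant step $\ell_k=h_k\gamma_k/(\gamma_k+\varphi_k'(h_k))$.
\item Otherwise take the clipped step $\ell_k=h_k$, and start a new epoch at $x_{k+1}$.
\end{enumerate}
Algorithm 2 uses at most two gradients per step. It uses neither function values nor $L$.

\subsection{The Complexity of Restarted Fletcher--Reeves}

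Fix any $\epsilon,B>0$ such that
\begin{equation}\label{eq:budget}
200MB^2\le\epsilon^3,\qquad\text{and set}\qquad r:=2B/\epsilon,\qquad\text{so that}\qquad Mr^2\le\epsilon/50 .
\end{equation}
For Algorithm 1 these numbers appear only in the analysis. We call an index $k$ of an epoch \emph{regular} if
\[
\gamma_j\ge\epsilon/2\ \text{ for all }j<k,\qquad E_k\le B,\qquad \sum_{j<k}\tau_j\le1/50 .
\]
The index $0$ is always regular. Up to a regular index the budget confines the trajectory, so a small slope certifies stationarity.

\begin{lemma}\label{lem:path}
If $k$ is regular, then $\sum_{j<k}\ell_j\le r$. If in addition $\gamma_k<\epsilon/2$, then $\norm{\nabla f(\bar x_k)}\le\epsilon$.
\end{lemma}
\begin{proof}
We have $\sum_{j<k}\ell_j\le2E_k/\epsilon\le r$. Hence $\norm{x_j-\bar x_k}\le r$ for all $j\le k$. Apply \eqref{eq:taylor} with $x=\bar x_k$ and $y=x_j$, and average with the weights of \eqref{eq:avg}. The Hessian terms cancel, so $\norm{\bar g_k-\nabla f(\bar x_k)}\le Mr^2/2\le\epsilon/100$. Lemma~\ref{lem:fr} gives $\norm{\bar g_k}\le9\epsilon/16$, and the claim follows.
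\end{proof}

The central fact is that FR cannot jam before the budget is spent. We prove it in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Under Assumption~\ref{as:f}, if $k$ is regular, then $\alpha_j\ge1/(2L)$ for all $j<k$.
\end{lemma}

Acceleration now follows from the inequality between the arithmetic and harmonic means.

\begin{lemma}\label{lem:growth}
Under Assumption~\ref{as:f}, if $k$ is regular, then $E_k\ge k^2\epsilon^2/(10L)$.
\end{lemma}
\begin{proof}
Let $k\ge1$. By Lemma~\ref{lem:fr}, $\norm{q_{k-1}}\le2.08/\epsilon$, and so $W_{k-1}\le\norm{q_{k-1}}^2/0.92\le4.8/\epsilon^2$. Since $\ell_j=\alpha_jG_j^2\norm{q_j}$, Lemmas~\ref{lem:fr} and~\ref{lem:key} give
\[
E_k=\sum_{j<k}\gamma_j\norm{q_j}\,\alpha_jG_j^2\ \ge\ \frac{0.48}{L}\sum_{j<k}G_j^2\ \ge\ \frac{0.48\,k^2}{L\,W_{k-1}}\ \ge\ \frac{k^2\epsilon^2}{10L}. \qedhere
\]
\end{proof}

Thus the predicted decrease grows quadratically in $k$, while the usual GD estimate grows linearly. The next lemma converts predicted decrease into actual decrease, whatever the sign of the curvature.

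\begin{lemma}\label{lem:descent}
Let $\gamma_k\ge\epsilon/2$ and $0<h\le r$. Let $\lambda$ be the affine function that agrees with $\varphi_k'$ at $0$ and $h$. Then for $0\le\ell\le h$,
\begin{equation}\label{eq:interp}
|\varphi_k'(\ell)-\lambda(\ell)|\le\tfrac M2\ell(h-\ell).
\end{equation}
If moreover $\lambda(\ell)\le0$, then $\varphi_k(0)-\varphi_k(\ell)\ge\gamma_k\ell/4$.
\end{lemma}
\begin{proof}
Since $\varphi_k''$ is $M$-Lipschitz, both functions $\pm(\varphi_k'-\lambda)(\ell)-\frac M2\ell(h-\ell)$ are convex. They vanish at $0$ and $h$, which proves \eqref{eq:interp}. The right side of \eqref{eq:interp} is at most $Mr^2/8\le\gamma_k/4$. If $\lambda(\ell)\le0$, then $\int_0^\ell\lambda=\ell(\lambda(\ell)-\gamma_k)/2\le-\gamma_k\ell/2$. Adding the interpolation error proves the second claim.
\end{proof}

Together these lemmas show that a long enough epoch either makes a fixed decrease or finds a stationary point.

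\begin{lemma}\label{lem:epoch}
Suppose that Assumption~\ref{as:f} and \eqref{eq:budget} hold. Every epoch of Algorithm 1 whose period satisfies $m^2\epsilon^2\ge10LB$ has at least one of the following properties:
\begin{enumerate}
\item[(i)] $f(x_0)-f(x_m)\ge B/4$;
\item[(ii)] some regular index $k<m$ has $\gamma_k<\epsilon/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first claim that every step with $\gamma_j\ge\epsilon/2$ satisfies
\begin{equation}\label{eq:armijo}
f(x_j)-f(x_{j+1})\ge\tfrac14\min\{\gamma_j\ell_j,B\}.
\end{equation}
This is immediate in case (b) of \eqref{eq:ls}. In case (a), put $h=\min\{\ell_j,B/\gamma_j\}\le r$. Then $\varphi_j'(h)\le0$ and $\varphi_j(\ell_j)\le\varphi_j(h)$, so Lemma~\ref{lem:descent} with $\ell=h$ proves \eqref{eq:armijo}.

Let $k$ be the first index at which $E_k\ge B$, or $k=m$, or $\gamma_k<\epsilon/2$. All earlier slopes are at least $\epsilon/2$. If $E_k\ge B$, then summing \eqref{eq:armijo} gives $f(x_0)-f(x_k)\ge B/4$. The remaining steps do not increase $f$, so (i) holds. If $E_k<B$, then $k$ is regular. Lemma~\ref{lem:growth} gives $k^2\epsilon^2<10LB$, so $k<m$ and (ii) holds.
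\end{proof}

To state the complexity, let
\[
\kappa_\epsilon:=\frac{L^2}{M\epsilon},\qquad
K_\epsilon:=1+\frac{57\Delta_fM^{1/2}}{\epsilon^{3/2}},\qquad
N_\epsilon:=K_\epsilon\bigl(1+\kappa_\epsilon^{1/4}\bigr).
\]
For $\epsilon\le\min\{L^2/M,(M\Delta_f^2)^{1/3}\}$ we have
\[
N_\epsilon\le116\,\Delta_fL^{1/2}M^{1/4}\epsilon^{-7/4}.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:f} holds, and let $\epsilon>0$.
\begin{enumerate}
\item[(i)] With the constant period $m_t=\lceil\kappa_\epsilon^{1/4}\rceil$, Algorithm 1 produces an average $\bar x_k$ with $\norm{\nabla f(\bar x_k)}\le\epsilon$ within $N_\epsilon$ steps.
\item[(ii)] With the periods $m_t=\lceil t^{1/6}\rceil$, it produces such an average within
\[
O\Bigl(1+\bigl(L^3M^{-3/2}+\Delta_fM^{1/2}\bigr)^{7/6}\epsilon^{-7/4}\Bigr)
\]
steps, simultaneously for all $\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
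Take $B=\sqrt{\epsilon^3/(200M)}$, so that $10LB/\epsilon^2=\sqrt{\kappa_\epsilon/2}$. Lemma~\ref{lem:epoch} then applies to every epoch with $m_t\ge\kappa_\epsilon^{1/4}$. By Lemma~\ref{lem:path}, such an epoch either produces an $\epsilon$-stationary average or decreases $f$ by at least $B/4$. Since $f$ never increases, the second event occurs at most $4\Delta_f/B\le K_\epsilon-1$ times. This proves (i).

In (ii), every epoch $t\ge\kappa_\epsilon^{3/2}$ is long enough. The average therefore appears by epoch $T=\lceil\kappa_\epsilon^{3/2}+K_\epsilon\rceil$, and the first $T$ epochs contain at most $2T^{7/6}$ steps.
\end{proof}

The good average can be identified by evaluating $\nabla f(\bar x_k)$ at each step and keeping the best one. Theorem~\ref{thm:main} counts line searches. The next theorem counts gradients.

\begin{theorem}\label{thm:secant}
Under Assumption~\ref{as:f}, Algorithm 2 returns an $\epsilon$-stationary point after at most $2N_\epsilon+1$ gradient evaluations. Every step satisfies $f(x_{k+1})\le f(x_k)-\gamma_k\ell_k/4$.
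\end{theorem}
\begin{proof}
We show by induction that every index reached by secant steps is regular and has $E_k<B$. Suppose this holds for $k$ and the algorithm does not return. Then $\gamma_k\ge\epsilon/2$ and $0<h_k\le r$. Apply Lemma~\ref{lem:descent} with $h=h_k$. A secant step has $\lambda(\ell_k)=0$, and a clipped step has $\lambda(\ell_k)\le0$, so both give the stated decrease.

A secant step has $\ell_k<h_k$. Hence $E_{k+1}<B$ and $\sum_{j\le k}\ell_j\le r$. By \eqref{eq:interp}, every secant step $j$ satisfies $\tau_j\le M\ell_jr/(2\gamma_j)\le Mr\ell_j/\epsilon$. Thus $\sum_{j\le k}\tau_j\le Mr^2/\epsilon\le1/50$, and $k+1$ is regular.

Lemma~\ref{lem:path} now shows that the returned point is $\epsilon$-stationary. By Lemma~\ref{lem:growth}, an epoch has at most $\sqrt{10LB}/\epsilon\le\kappa_\epsilon^{1/4}$ secant steps, followed by at most one clipped step. A clipped step spends the rest of the budget, so a completed epoch decreases $f$ by at least $B/4$. There are therefore at most $K_\epsilon$ epochs and $N_\epsilon$ steps.
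\end{proof}

\subsection{The Key Stepsize Bound of Lemma~\ref{lem:key}}\label{sec:key}

Fix a regular index $k\ge1$. Write $H_j=\nabla^2f(x_j)$ and $y_j=g_{j+1}-g_j$. For $j<k$, expand $y_j$ at the two ends of step $j$:
\begin{equation}\label{eq:rem}
\theta_jH_jq_j=y_j-a_j,\qquad \theta_jH_{j+1}q_j=y_j-b_j .
\end{equation}
Set $\eta_j:=M\ell_j^2/\epsilon$. By \eqref{eq:taylor}, \eqref{eq:budget} and Lemmas~\ref{lem:fr} and~\ref{lem:path}, for all $j<k$,
\begin{equation}\label{eq:small}
\norm{a_j},\norm{b_j}\le\frac{\epsilon\eta_j}2,\qquad \sum_{i<k}\eta_i\le\frac1{50},\qquad G_j\ge\frac\epsilon2,\qquad \norm{q_j}\le\frac{2.08}\epsilon .
\end{equation}
For $j<k$ define
\[
A_j:=\frac{G_j^2}{\theta_j}=\frac1{\alpha_j},\qquad
A_j':=\frac{G_j^2}{\theta_{j-1}},\qquad
\omega_j:=\frac{\ip{g_{j+1}}{g_j}}{\theta_j},
\]
with the conventions $A_0':=0$ and $\omega_{-1}:=0$. Let $D:=\max_{j<k}(A_j+A_j')$.

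The scalar $\omega_j$ is a normalized loss of orthogonality between consecutive gradients, and it vanishes in linear CG. The first lemma shows that a stepsize can be small only when this loss is large.

\begin{lemma}\label{lem:rayleigh}
For every $j<k$, we have $0.98\,(A_j+A_j')\le L+\omega_{j-1}+\omega_j$.
\end{lemma}
\begin{proof}
By \eqref{eq:q}, $g_j/G_j^2=q_{j-1}-q_j$. Using $H_j\preceq LI$ and \eqref{eq:rem}, we obtain
\[
L\ \ge\ \ip{g_j}{H_j(q_{j-1}-q_j)}
=\frac{\ip{g_j}{y_{j-1}-b_{j-1}}}{\theta_{j-1}}-\frac{\ip{g_j}{y_j-a_j}}{\theta_j},
\]
where the first fraction is absent when $j=0$. By definition,
\[
\frac{\ip{g_j}{y_{j-1}}}{\theta_{j-1}}=A_j'-\omega_{j-1},\qquad -\frac{\ip{g_j}{y_j}}{\theta_j}=A_j-\omega_j .
\]
By \eqref{eq:small}, both $\norm{a_j}$ and $\norm{b_{j-1}}$ are at most $G_j/50$. The remainders therefore contribute at most $(A_j+A_j')/50$ in absolute value.
\end{proof}

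The second lemma shows that $\omega_j$ is almost conserved. Errors made at different steps add up and are not amplified.

\begin{lemma}\label{lem:conserve}
For every $j<k$, we have $|\omega_j|\le0.22\,D$.
\end{lemma}
\begin{proof}
Let $1\le j<k$. Since $H_j$ is symmetric, $\ip{q_{j-1}}{H_jq_j}=\ip{q_j}{H_jq_{j-1}}$. By \eqref{eq:rem}, this reads
\begin{equation}\label{eq:sym}
\frac{\ip{q_{j-1}}{y_j-a_j}}{\theta_j}=\frac{\ip{q_j}{y_{j-1}-b_{j-1}}}{\theta_{j-1}} .
\end{equation}
The identities \eqref{eq:q} give
\begin{align*}
\ip{q_{j-1}}{g_{j+1}}&=\sigma_{j+1}+\ip{g_{j+1}}{g_j}/G_j^2, & \ip{q_{j-1}}{g_j}&=\sigma_j,\\
\ip{q_j}{g_{j-1}}&=\sigma_{j-1}-1-\ip{g_j}{g_{j-1}}/G_j^2, & \ip{q_j}{g_j}&=\sigma_j-1 .
\end{align*}
Substituting them into \eqref{eq:sym} and multiplying by $G_j^2$ yields
\[
\omega_j+A_j\bigl(\sigma_{j+1}-\sigma_j-\ip{q_{j-1}}{a_j}\bigr)
=\omega_{j-1}+A_j'\bigl(\sigma_j-\sigma_{j-1}-\ip{q_j}{b_{j-1}}\bigr).
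\]
Put $\xi_j:=|\sigma_j|+|\sigma_{j+1}|+1.04\,\eta_j$. By \eqref{eq:small}, the last identity implies
\[
|\omega_j-\omega_{j-1}|\le D(\xi_j+\xi_{j-1}).
\]
For $j=0$, the relation $q_0=-g_0/G_0^2$ gives $\omega_0=-A_0\sigma_1$, so $|\omega_0|\le D\xi_0$. Summing these bounds and using Lemma~\ref{lem:fr} and \eqref{eq:small}, we get
\[
|\omega_j|\le2D\sum_{i<k}\xi_i\le2D\Bigl(\frac2{25}+\frac{1.04}{50}\Bigr)\le0.22\,D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Apply Lemma~\ref{lem:rayleigh} at an index that attains the maximum $D$. With Lemma~\ref{lem:conserve}, this gives $0.98D\le L+0.44D$. Hence $1/\alpha_j=A_j\le D\le2L$ for all $j<k$.
\end{proof}

\section{Acceleration under Additional Convexity}\label{sec:convex}

For convex functions the guarantee holds at the iterates themselves. Since Algorithm 1 does not use $\epsilon$ or $B$, the analysis may choose them anew in every epoch.

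\begin{assumption}\label{as:convex}
The function $f$ is convex, and its set $X^*$ of minimizers is nonempty. There is $R<\infty$ such that $\dist(x,X^*)\le R$ whenever $f(x)-f^*\le\Delta_f$.
\end{assumption}

\begin{lemma}\label{lem:gap}
Under Assumptions~\ref{as:f} and~\ref{as:convex}, in case (ii) of Lemma~\ref{lem:epoch} we have
\[
f(x_k)-f^*\le\epsilon\dist(x_k,X^*)+2B .
\]
\end{lemma}
\begin{proof}
Let $x^*$ be the minimizer closest to $x_k$. For $j\le k$, monotonicity and convexity give $f(x_k)-f^*\le\ip{g_j}{x_j-x^*}$. Divide by $G_j^2$, use \eqref{eq:q}, and sum by parts:
\[
W_k\bigl(f(x_k)-f^*\bigr)\le\sum_{j\le k}\ip{q_{j-1}-q_j}{x_j-x^*}
=\sum_{j<k}\ip{q_j}{x_{j+1}-x_j}-\ip{q_k}{x_k-x^*}.
\]
By Lemmas~\ref{lem:fr} and~\ref{lem:path}, the right side is at most $\norm{q_k}(r+\norm{x_k-x^*})$. The claim follows because $\norm{q_k}/W_k=\norm{\bar g_k}\le\epsilon$ and $\epsilon r=2B$.
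\end{proof}

\begin{proposition}\label{prop:convex}
Suppose that Assumptions~\ref{as:f} and~\ref{as:convex} hold. Consider an epoch of Algorithm 1 with period $m$ and initial gap $\Delta=f(x_0)-f^*>0$, whose iterates lie within distance $S$ of $X^*$. Then
\[
f(x_0)-f(x_m)\ge\frac14\min\Bigl\{\frac\Delta8,\ \frac{\Delta^{3/2}}{40\sqrt{MS^3}},\ \frac{m^2\Delta^2}{40LS^2}\Bigr\}.
\]
\end{proposition}
\begin{proof}
Take $\epsilon=\Delta/(2S)$, and let $B$ be the displayed minimum. Its second entry ensures \eqref{eq:budget}, and its third ensures $m^2\epsilon^2\ge10LB$. Case (i) of Lemma~\ref{lem:epoch} is the claim. In case (ii), Lemma~\ref{lem:gap} gives $f(x_m)-f^*\le\Delta/2+\Delta/4$, so the decrease is at least $\Delta/4\ge B/4$.
\end{proof}

\begin{theorem}\label{thm:convex}
Suppose that Assumptions~\ref{as:f} and~\ref{as:convex} hold, and run Algorithm 1 with a constant period $m$.
\begin{enumerate}
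\item[(i)] If $m\ge\kappa_\epsilon^{1/4}$, the iterates satisfy $f-f^*\le R\epsilon$ after
\[
O\Bigl(R\sqrt{M/\epsilon}+\log\bigl(2+\Delta_f/(R\epsilon)\bigr)\Bigr)
\]
epochs. For the period of Theorem~\ref{thm:main}(i), the leading term in the number of steps is $O(L^{1/2}M^{1/4}R\,\epsilon^{-3/4})$.
\item[(ii)] If $f$ is $\mu$-strongly convex and $m\ge\sqrt{L/\mu}$, the iterates satisfy $f-f^*\le\epsilon$ after
\[
O\Bigl(\bigl(M^2\Delta_f/\mu^3\bigr)^{1/4}+\log\bigl(2+\Delta_f/\epsilon\bigr)\Bigr)
\]
epochs. For $m=\lceil\sqrt{L/\mu}\rceil$, the leading term in the number of steps is $O(\sqrt{L/\mu}\,\log(1/\epsilon))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the epochs whose initial gap lies in $(a,2a]$, and suppose that their iterates lie within distance $S$ of $X^*$. By Proposition~\ref{prop:convex}, their number is at most
\begin{equation}\label{eq:count}
33+160\sqrt{MS^3/a}+160\,LS^2/(m^2a).
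\end{equation}
For (i), take $S=R$ and sum \eqref{eq:count} over the values $a=2^iR\epsilon<\Delta_f$, $i\ge0$. The constant term gives the logarithm. The other two terms sum to $O(R\sqrt{M/\epsilon}+LR/(m^2\epsilon))$, which is $O(R\sqrt{M/\epsilon})$ because $m^2\ge L/\sqrt{M\epsilon}$.

For (ii), strong convexity allows $S=2\sqrt{a/\mu}$. Then \eqref{eq:count} is $O(1+(M^2a/\mu^3)^{1/4})$. Summing over $a=2^i\epsilon<\Delta_f$ completes the proof.
\end{proof}

Monotonicity also allows one schedule to serve all three settings, in the manner of the universal restarts of \citet{lsz93}.

\begin{corollary}
Run Algorithm 1 in phases $i=0,1,\dots$. For each $a=0,\dots,i$, let phase $i$ contain $2^{i-a}$ consecutive epochs of period $2^a$. This schedule attains each step bound $N$ of Theorems~\ref{thm:main}(i) and~\ref{thm:convex} up to a factor $O(\log(2+N))$.
\end{corollary}
\begin{proof}
Each proof shows that some number $K$ of epochs with period at least some $m$ suffices, from any point of the initial level set, and $N=Km$. Choose $2^a\in[m,2m)$ and $2^i\in[2N,4N)$. Phase $i$ contains at least $K$ consecutive epochs of period $2^a$, and it ends within $2(i+1)2^i$ steps of the start.
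\end{proof}

\section{Acceleration of the Polak--Ribi\`ere Family}\label{sec:pr}

In this section the line search is exact. The Dai--Yuan and conjugate descent formulas then coincide with FR. The Hestenes--Stiefel, Liu--Storey and memoryless BFGS directions coincide with the Polak--Ribi\`ere (PR) direction
\begin{equation}\label{eq:pr}
p_k=-g_k+\frac{\ip{g_k}{g_k-g_{k-1}}}{G_{k-1}^2}\,p_{k-1};
\end{equation}
see \citet{hz06}. We keep the definitions of $\gamma_k,\ell_k,q_k,\theta_k,y_k,E_k$, of regular indices, and of the averages \eqref{eq:avg}. With $\rho_k:=\ip{g_k}{g_{k-1}}/G_k^2$, exact line search and \eqref{eq:pr} give
\begin{equation}\label{eq:prq}
q_k=(1-\rho_k)q_{k-1}-\frac{g_k}{G_k^2},\qquad \ip{g_k}{q_{k-1}}=0,\qquad \gamma_k\norm{q_k}=1,\qquad \ip{q_k}{y_{k-1}}=0 .
\end{equation}
The last identity makes the stepsize bound easy. However, the factors $1-\rho_k$ distort the link between $q_k$ and $\bar g_k$, and we control them with a smaller budget.

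\begin{lemma}\label{lem:pr}
Suppose that Assumption~\ref{as:f} and \eqref{eq:budget} hold. Let $k$ be a regular index of a PR epoch with $G_0,\dots,G_k>\epsilon$. Then $\alpha_j\ge1/(2L)$ for all $j<k$, and $\sum_{j=1}^k|\rho_j|\le2LMr^3/\epsilon^2$.
\end{lemma}
\begin{proof}
As before, $\sum_{j<k}\ell_j\le r$. Let $\overline H_j$ be the average of $\nabla^2f$ on the segment $[x_j,x_{j+1}]$. Then
\[
y_j=\theta_j\overline H_jq_j,\qquad \ip{q_j}{\overline H_jq_j}=1/\theta_j,\qquad \norm{\overline H_j-\overline H_{j-1}}\le Mr .
\]
For $j=0$ this gives $\alpha_0\ge1/L$, and exact line search gives $\rho_1=0$.

Let $1\le j<k$. By \eqref{eq:prq}, $\ip{q_j}{\overline H_{j-1}q_{j-1}}=0$. Evaluate the quadratic form of $\overline H_{j-1}$ at $g_j/G_j^2=(1-\rho_j)q_{j-1}-q_j$ to get
\[
\frac L{G_j^2}\ \ge\ \frac{(1-\rho_j)^2}{\theta_{j-1}}+\ip{q_j}{\overline H_{j-1}q_j}\ \ge\ \frac{1-Mr\theta_j\norm{q_j}^2}{\theta_j}\ \ge\ \frac1{2\theta_j}.
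\]
The last step uses $\theta_j\norm{q_j}^2=\ell_j/\gamma_j\le2r/\epsilon$ and \eqref{eq:budget}. Thus $G_j^2\le2L\theta_j$, which is the stepsize bound.

Next, since $g_{j+1}\perp q_j$ and $g_j\perp q_{j-1}$,
\[
\ip{g_{j+1}}{g_j}=G_j^2(1-\rho_j)\ip{y_j}{q_{j-1}}
=G_j^2(1-\rho_j)\,\theta_j\ip{q_j}{(\overline H_j-\overline H_{j-1})q_{j-1}}.
\]
The same orthogonality gives $|1-\rho_j|\norm{q_{j-1}}\le\norm{q_j}$. Hence
\[
|\ip{g_{j+1}}{g_j}|\le2LMr\,\theta_j^2\norm{q_j}^2=2LMr\ell_j^2 .
\]
Divide by $G_{j+1}^2>\epsilon^2$ and sum over $j$.
\end{proof}

\begin{theorem}\label{thm:pr}
Suppose that Assumption~\ref{as:f} holds and $\epsilon\le L^2/M$. Run PR with exact line search and restart period $m=\lceil\kappa_\epsilon^{1/6}\rceil$. Then some iterate or average is $\epsilon$-stationary within
\[
2\kappa_\epsilon^{1/6}+128\,\Delta_fL^{2/3}M^{1/6}\epsilon^{-11/6}
\]
steps. The same holds if negative coefficients in \eqref{eq:pr} are replaced by zero.
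\end{theorem}
\begin{proof}
Take $r=\frac18(\epsilon^2/(LM))^{1/3}$ and $B=\epsilon r/2$. Then
\[
Mr^2\le\epsilon/64,\qquad 2LMr^3/\epsilon^2=1/256,\qquad 10LB\le m^2\epsilon^2 .
\]
Consider an epoch in which no iterate is $\epsilon$-stationary, and choose $k$ as in the proof of Lemma~\ref{lem:epoch}. Inequality \eqref{eq:armijo} does not depend on the formula for the direction. So if $E_k\ge B$, the epoch decreases $f$ by at least $B/4$.

Suppose instead that $E_k<B$. Then $k$ is regular, and Lemma~\ref{lem:pr} gives $\sum_{j=1}^k|\rho_j|\le1/256$. By \eqref{eq:prq}, for $n\le k$,
\[
\norm{q_n}^2=\sum_{j\le n}\frac1{G_j^2}\prod_{i=j+1}^n(1-\rho_i)^2\in[0.99\,W_n,\ 1.01\,W_n].
\]
With this bound, $\gamma_j\norm{q_j}=1$ and Lemma~\ref{lem:pr}, the proof of Lemma~\ref{lem:growth} again gives $E_k\ge k^2\epsilon^2/(10L)$. Hence $k<m$ and $\gamma_k<\epsilon/2$. In particular, $\norm{q_j}\le2/\epsilon<\norm{q_k}$ for $j<k$. Summing the first identity in \eqref{eq:prq} gives
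\[
W_k\bar g_k=-q_k-\sum_{j=1}^k\rho_jq_{j-1},\qquad\text{so}\qquad
\norm{\bar g_k}\le\frac{257}{256}\cdot\frac{\norm{q_k}}{W_k}\le\frac98\gamma_k .
\]
The proof of Lemma~\ref{lem:path} now shows that $\bar x_k$ is $\epsilon$-stationary.

Thus $1+4\Delta_f/B=1+64\Delta_f(LM)^{1/3}\epsilon^{-5/3}$ epochs suffice, each with at most $2\kappa_\epsilon^{1/6}$ steps. Finally, Lemma~\ref{lem:pr} shows inductively that the coefficient $(1-\rho_j)G_j^2/G_{j-1}^2$ is positive at every regular index. Truncation therefore changes none of the steps used above, and the later steps still do not increase $f$.
\end{proof}

\appendix
\section{Necessity of Restarting and Averaging}\label{app}

The first example starts near a saddle point and then enters the jamming regime of \citet{powell77}.

\begin{proposition}
There is a fixed function on $\mathbb R^2$ with Lipschitz gradient and Hessian that has the following property. For every $\epsilon\le1/24$, there is an initial point with $\Delta_f=O(1)$ from which FR, with exact line search and no restart, needs $\Omega(\epsilon^{-2}\log(1/\epsilon))$ steps before any $x_k$ or $\bar x_k$ is $\epsilon$-stationary.
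\end{proposition}
\begin{proof}
Let $f(a,b)=a^2/2+\psi(b)$. Here $\psi$ is smooth, $\psi'(b)=b$ outside $(1,2)$, $\psi'$ is concave on $[0,5/4]$, and $\psi'(5/4)=0$. Put $\delta=2\epsilon$, choose $b_0\in(1,5/4)$ with $\psi'(b_0)=\delta$, and start at $x_0=(-\delta,b_0)$.

The first search ray is $x_0+s(1,-1)$, and the derivative of $f$ along it is $s-\delta-\psi'(b_0-s)$. For $s\le b_0-1$, concavity gives $\psi'(b_0-s)\ge\delta+s$, so the derivative is negative. For larger $s$ it equals $2s-\delta-b_0$. Hence $x_1=\frac{b_0-\delta}2(1,1)$ and $1/2<G_1<1$.

On the unit disc we have $\nabla f(x)=x$. All later iterates therefore stay in the disc, and $G_{k+1}^2=G_k^2-\gamma_k^2$ for $k\ge1$. Together with $\gamma_{k+1}^{-2}=\gamma_k^{-2}+G_{k+1}^{-2}$, this shows that $c:=\gamma_k/G_k$ is constant for $k\ge1$. Moreover $c^2\le G_0^2/G_1^2\le8\delta^2$. The weight of $x_0$ in $\bar x_k$ is
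\[
w:=W_0/W_k=(1-c^2)^k\ge e^{-16\delta^2k}.
\]
Let $k\le\log(1/(6\delta))/(16\delta^2)$, so that $w\ge6\delta$. We have $\bar x_k=\bar g_k+w(x_0-g_0)$ and $\norm{\bar g_k}\le G_0=\sqrt2\delta$. The second coordinate of $\bar x_k$ is thus at least $w/2-\sqrt2\delta\ge\delta$, and it is at most $b_0$. On $[\delta,b_0]$, concavity gives $\psi'\ge\delta>\epsilon$. Finally, $G_0>\epsilon$, and $G_k^2=(1-c^2)^{k-1}G_1^2\ge w/4>\epsilon^2$ for $k\ge1$.
\end{proof}

The second example shows that no restart period accelerates the gradient norm at the iterates themselves.

\begin{proposition}
For every period $m$ and every $\epsilon\le1/4$, there is a convex function with $L=5$, $M=1$ and $\Delta_f\le2$ on which restarted FR with exact line search has gradient norm $2\epsilon$ at each of its first $\lceil1/(4\epsilon^2)\rceil$ iterates.
\end{proposition}
\begin{proof}
Put $\delta=2\epsilon$, $N=\lceil\delta^{-2}\rceil$ and $n=\min\{m,N\}$. Let $T$ be the Laplacian of the path on the vertices $0,\dots,n$, so that $0\preceq T\preceq4I$. Let $e_0,\dots,e_n$ be the coordinate vectors, and run the method on $f_0(x)=\frac12\ip x{Tx}+\delta\ip{e_0}x$ from the origin. Since $T(e_0+\dots+e_k)=e_k-e_{k+1}$ for $k<n$, induction gives
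\[
p_k=-\delta(e_0+\dots+e_k),\qquad \alpha_k=1,\qquad g_{k+1}=\delta e_{k+1}\qquad(k<n).
\]
After a restart the same process runs in the opposite direction along the path. So in each of the first $N$ steps the gradient norm is $\delta$, and $f_0$ decreases by $\delta^2/2$.

It remains to make the function bounded below. Let $z$ be the point reached after $N$ steps, and let $v=\mathbf 1/\sqrt{n+1}$. Let $\chi\in C^2$ vanish on $(-\infty,0]$ and satisfy $\chi''(s)=\min\{s,1\}$ for $s\ge0$. Define $f(x)=f_0(x)+\chi(\ip v{z-x})$. This function is convex with $L=5$ and $M=1$. Since $\ip vx$ decreases along the trajectory, the first $N$ steps are unchanged.

Write $x=z+u-sv$ with $u\perp v$, and $\nabla f_0(z)=\delta e_j$. The entries of $u$ sum to zero, so $|u_j|^2\le n\ip u{Tu}$. Using also $\chi'(1)=1/2\ge\delta$, we get
\[
f(x)-f(z)=\Bigl(\tfrac12\ip u{Tu}+\delta u_j\Bigr)+\Bigl(\chi(s)-\frac{\delta s}{\sqrt{n+1}}\Bigr)\ge-\frac{n\delta^2}2-\frac12 .
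\]
Hence $\Delta_f\le N\delta^2+1/2\le2$.
\end{proof}

\end{document}
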